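\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bg}{\bar g}
\newcommand{\tg}{\tilde g}
\newcommand{\dg}{\dot g}
\newcommand{\bn}{\bar\nabla}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Unique continuation from the Bianchi identities]{Unique
  continuation for Einstein metrics from the Bianchi identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short first-order proof of Biquard's unique continuation
  theorem for asymptotically hyperbolic Einstein metrics.
\end{abstract}

\maketitle

This note gives an elementary proof that an asymptotically hyperbolic
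Einstein metric is determined near infinity by two terms of its
expansion. The result is due to Biquard \cite{Biq08} and,
independently, to Anderson and Herzlich \cite{AndHer08}. Our argument
comes down to the Bianchi identities and the orthogonality of exact and
coexact forms, and it assumes no earlier Carleman estimate or unique
continuation theorem.

Let $M^{n+1}$, $n\geq2$, have boundary $X$, and let $g$ be an
asymptotically hyperbolic metric on its interior, with $\Ric(g)=-ng$
and smooth conformal infinity $[\gamma]$. We start from the same
background as \cite{Biq08}. Once $\gamma$ is chosen in its class, a
diffeomorphism fixing $X$ pointwise brings $g$, near $X$, to the
geodesic form
\begin{equation}\label{eq:FG}
  g=\frac{dx^2+g_x}{x^2},\qquad
  g_x\sim\gamma+x^2g_2+\cdots+x^n\ln x\;G+x^ng_n+\cdots,
\end{equation}
with $G=0$ if $n$ is odd or $n=2$. The expansion is polyhomogeneous:
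its terms are the $x^m(\ln x)^k$ multiplied by smooth tensors on $X$,
and it can be differentiated term by term. Its existence, for $X$
compact and $x^2g$ of class $C^2$, is \cite[Theorem A]{CDLS05}. All our
asymptotically hyperbolic metrics are understood to have such an
expansion, which is what defines the \emph{undetermined term} $g_n$. By
the formal theory of Fefferman and Graham \cite{FefGra85,FefGra12},
$\gamma$ and $g_n$ determine every other coefficient. The problem is to
pass from equal expansions to equal metrics.

\begin{thm}\label{th:1}
  Let $g$ and $\tg$ be asymptotically hyperbolic Einstein metrics with
  a common conformal infinity $[\gamma]$, whose undetermined terms
  relative to $\gamma$ agree. Then their geodesic forms \eqref{eq:FG}
  coincide near $X$. In particular $g$ and $\tg$ are isometric near
  $X$, by a diffeomorphism which fixes $X$ pointwise.
\end{thm}

The three companion statements of \cite{Biq08} come out of the same
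proof. The first concerns solutions $\dg$ of the linearization at $g$
of $\Ric(g)+ng=0$. As in that paper, we take them in geodesic gauge:
$\dg=x^{-2}h_x$, where $h_x$ is a polyhomogeneous family of symmetric
2-tensors on $X$.

\begin{thm}\label{th:2}
  Such an infinitesimal Einstein deformation vanishes near $X$ as soon
  as $|\dg|_g=o(x^n)$.
\end{thm}

\begin{thm}\label{th:3}
  In Theorems \ref{th:1} and \ref{th:2} one may replace $X$ by any open
  subset of $X$, the metrics and the deformation being given only near
  that subset.
\end{thm}

The last one is about a boundary at finite distance. We obtain it
directly in its local form, which is in \cite{AndHer08}.

\begin{thm}\label{th:4}
  Let $g$ and $\tg$ be smooth up to the boundary and Einstein with the
  same constant. If they have the same first and second fundamental
  forms on an open subset of $X$, then they are isometric near this
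  subset, by a diffeomorphism which fixes it pointwise.
\end{thm}

The obstacle in all these statements is that the Einstein equation is
not elliptic in geodesic gauge. Biquard derives a second-order equation
for the second fundamental form, controls two derivatives of the metric
and of the mean curvature by radial integration, and applies Mazzeo's
Carleman estimate \cite{Maz91}, strengthened to include second
derivatives. The local statement then needs a further change of
defining function. Chru\'sciel and Delay \cite{ChrDel11} adapt this
method to stationary space-times. Anderson and Herzlich construct
instead a new gauge, and appeal to the theorems of Calder\'on and
Mazzeo.

We take the curvature as the unknown, and couple it to transport
equations for a parallel frame and its connection. This idea is
borrowed. Wong and Yu \cite{WonYu09}, following Alexakis \cite{Ale09},
use it at an interior point, and Jin and Wang \cite{JinWan26} use it at
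a finite boundary. Holzegel and Shao \cite{HolSha23} use a related
system at an anti-de Sitter boundary, with weights built like ours on a
quotient $x/\rho$. In \cite{Ale09,WonYu09,HolSha23} the Bianchi
identities are differentiated to give a Laplace or wave equation. The
simplification here comes from leaving them as they are. Then no
derivative of the unknowns has to be estimated, and the only Carleman
estimate required is one for $d$ and $\delta$, which is local and is
proved in a page. Estimates for this pair of operators go back to
Aronszajn, Krzywicki and Szarski \cite{AKS62}, and Lemma \ref{lem:car}
is a boundary counterpart of their inequality at a point.

\section{The first-order system}\label{sec:sys}

Write $g$ and $\tg$ in the form \eqref{eq:FG}, and fix $p\in X$. We
work on $U=(0,x_0)\times B$, where $x_0\leq1$ is small and
$B=\{|y|<1\}$ is a relatively compact ball in a chart of $X$ centred at
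$p$. Call a function on $U$ \emph{tame} if it is bounded together with
all its iterated derivatives along $x\partial_x$ and the
$\partial_{y_i}$, and \emph{flat} if all of these are $O(x^N)$ for
every $N$. The coefficients of $g_x$, $g_x^{-1}$ and $\partial_xg_x$
are tame, and likewise for $\tg_x$. Those of $g_x-\tg_x$ are flat,
since the two expansions are equal. We put $\bg=dx^2+g_x$.

Let $E_0=\partial_x$, and extend a smooth $\gamma$-orthonormal frame
$E_1,\dots,E_n$ on $\bar B$ by the linear equation
\begin{equation}\label{eq:par}
  \partial_xE_i=-\tfrac12\,g_x^{-1}(\partial_xg_x)E_i .
\end{equation}
The frame $(E_a)_{0\leq a\leq n}$ is orthonormal for $\bg$. The frame
$e_a=xE_a$ is orthonormal for $g$, and \eqref{eq:par} says that
$\nabla_{e_0}e_a=0$, where $\nabla$ is the Levi-Civita connection of
$g$. Denote by $E=(E_a^\mu)$ the matrix of the $E_a$ in the coordinates
$(x,y)$, and set
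\[
  \Gamma_{abc}=g(\nabla_{e_a}e_b,e_c),\qquad
  R_{abkl}=g(R(e_a,e_b)e_k,e_l).
\]
From now on $E$, $\Gamma$ and $R$ are just arrays of functions on $U$,
and repeated indices are summed.

Since $\Gamma_{0bc}=0$, we have $[e_0,e_a]=-\Gamma_{a0c}e_c$. This
relation and the definition of the curvature give the transport
equations
\begin{align}
  x\partial_xE_i&=-E_i-\Gamma_{i0c}E_c\qquad(1\leq i\leq n),
  \label{eq:E}\\
  x\partial_x\Gamma_{abc}&=R_{0abc}-\Gamma_{a0k}\Gamma_{kbc}.
  \label{eq:G}
\end{align}
The second Bianchi identity and, because $\nabla\Ric=0$, its
contraction read
\begin{align}
  e_aR_{bckl}+e_bR_{cakl}+e_cR_{abkl}&=\Gamma*R,\label{eq:B1}\\
  e_aR_{abkl}&=\Gamma*R,\label{eq:B2}
\end{align}
where $*$ stands for bilinear expressions with universal constant
coefficients.

Do the same for $\tg$, starting from the same frame on $\bar B$, and
put
\[
  u=R-\tilde R,\qquad v=(E-\tilde E,\;\Gamma-\tilde\Gamma).
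\]
By \eqref{eq:par} and Gronwall's lemma, $E$, $E^{-1}$ and $\partial_xE$
are tame. Moreover $E-\tilde E$ solves a linear differential equation
in $x$ with tame coefficients, flat source and zero initial value, so
it is flat. By Koszul's formula, $\Gamma$ and $R$ are universal
polynomials in $E$, $E^{-1}$ and their iterated derivatives along the
$x\partial_\mu$. Hence $\Gamma,R,\tilde\Gamma,\tilde R$ are tame, and
$u,v$ are flat.

Now subtract the equations for $\tg$ from those for $g$. Equations
\eqref{eq:E} and \eqref{eq:G} give $x\partial_xv=O(|u|+|v|)$. In
\eqref{eq:B1} and \eqref{eq:B2} we use
\[
  e_aR-\tilde e_a\tilde R
  =xE_au+(E_a^\mu-\tilde E_a^\mu)\,x\partial_\mu\tilde R
  =xE_au+O(|v|),
\]
and find that $x(E_au_{bckl}+E_bu_{cakl}+E_cu_{abkl})$ and
$xE_au_{abkl}$ are also $O(|u|+|v|)$. To interpret this, let
$(\theta^a)$ be the coframe dual to $(E_a)$, and consider the matrix of
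2-forms
\[
  F=\big(\tfrac12\,u_{abkl}\,\theta^a\wedge\theta^b\big)_{k,l}.
\]
Norms, volume, the connection $\bn$ and the codifferential $\delta$
will all refer to $\bg$, and operators act on $F$ entry by entry. As
$\bg$ and the $\theta^a$ have bounded first derivatives, the components
of $dF$ and $-\delta F$ are $E_au_{bckl}+E_bu_{cakl}+E_cu_{abkl}$ and
$E_au_{abkl}$, up to $O(|u|)$. We have arrived at
\begin{equation}\label{eq:sys}
  x\big(|dF|+|\delta F|+|\partial_xv|\big)\leq C\big(|F|+|v|\big),
  \qquad |F|+|v|=O(x^N)\ \text{ for all }N.
\end{equation}
It remains to show that \eqref{eq:sys} forces $F$ and $v$ to vanish
near $p$.

\section{Estimate of the frame and the connection}\label{sec:ode}

Put $\rho=1-|y|^2$ and $t=x/\rho$. For $0<\epsilon\leq x_0$ and
$\lambda\geq1$, define
\[
  \Omega=\{t<\epsilon\}\subset U,\qquad
  \|f\|_\lambda^2=\int_\Omega t^{-2\lambda}\,\frac{|f|^2}{x^2}\,\vol .
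\]
The lens $\Omega$ is the interior part of a neighbourhood of $p$.
Constants $C$, and those implicit in $O(\cdot)$, may change from line
to line, but depend neither on $\lambda$ nor, until it is fixed, on
$\epsilon$.

Let $v$ be any smooth vector-valued function with compact support in
$\Omega$. On each line $y=\text{const}$, integration by parts gives
\[
  (2\lambda+1)\int x^{-2\lambda-2}|v|^2\,dx
  =2\int x^{-2\lambda-1}\langle v,\partial_xv\rangle\,dx .
\]
By Cauchy--Schwarz,
$\lambda^2\int x^{-2\lambda-2}|v|^2dx\leq
\int x^{-2\lambda}|\partial_xv|^2dx$. Multiply by $\rho^{2\lambda}$ and
integrate in $y$. Since $\vol$ is comparable to $dx\,dy$, we obtain
Hardy's inequality
\begin{equation}\label{eq:hardy}
  \lambda\|v\|_\lambda\leq C\|x\partial_xv\|_\lambda .
\end{equation}

\section{Carleman estimate and proof of Theorem \ref{th:1}}
\label{sec:car}

\begin{lem}\label{lem:car}
  If $\epsilon$ is small enough, then for all $\lambda\geq1$ and every
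  smooth differential form $F$ with compact support in $\Omega$,
  \begin{equation}\label{eq:car}
    \sqrt\lambda\,\|F\|_\lambda\leq
    C\big(\|x\,dF\|_\lambda+\|x\,\delta F\|_\lambda\big).
  \end{equation}
\end{lem}

\begin{proof}
  Let $\xi=x\,dt/t=dx-t\,d\rho$, and let $V$ be the dual vector field.
  We have $\bn\xi=\bn dx-t\bn d\rho-\rho^{-1}\xi\otimes d\rho$, the
  Christoffel symbols of $\bg$ are bounded, and $1\leq\rho^{-1}=t/x$.
  Hence, on $\Omega$,
  \begin{equation}\label{eq:xi}
    Vx=1,\qquad 1\leq|\xi|\leq C,\qquad |\bn\xi|\leq C\epsilon/x .
  \end{equation}
  Set $w=t^{-\lambda}F$ and
  \[
    m=|w|/x,\qquad z=\bn_Vw,\qquad
    \alpha=\iota_Vdw,\qquad\beta=-\xi\wedge\delta w .
  \]
  The forms $\alpha$ and $\beta$ are pointwise orthogonal, because
  $\iota_V^2=0$. As $d(t^{-\lambda})=-\lambda t^{-\lambda}\xi/x$ and
  $\iota_V(\xi\wedge w)+\xi\wedge\iota_Vw=|\xi|^2w$, their sum is
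  \begin{equation}\label{eq:sum}
    \alpha+\beta=-\lambda\frac{|\xi|^2}{x}\,w+f,\qquad
    f=t^{-\lambda}\big(\iota_VdF-\xi\wedge\delta F\big).
  \end{equation}
  In particular
  $|\alpha|,|\beta|\leq|\alpha+\beta|\leq C\lambda m+|f|$.

  From $d=\theta^a\wedge\bn_{E_a}$, $\delta=-\iota_{E_a}\bn_{E_a}$ and
  \eqref{eq:xi} we get
  \[
    d(\iota_Vw)=z-\alpha+O(\epsilon m),\qquad
    -\delta(\xi\wedge w)=z-\beta+O(\epsilon m).
  \]
  The first form is exact and the second coexact, so their $L^2$
  product is zero. Expanding it, and using
  $\langle\alpha,\beta\rangle=0$,
  \[
    \int|z|^2-\langle z,\alpha+\beta\rangle
    \leq C\epsilon\int m\big(|z|+|f|+\lambda m\big).
  \]
  Insert \eqref{eq:sum}. Since
  $|z||f|+C\epsilon m(|z|+|f|)\leq|z|^2+|f|^2+C^2\epsilon^2m^2$, the
  terms $|z|^2$ cancel and there remains
  \[
    \lambda\int\frac{|\xi|^2}{x}\langle z,w\rangle
    \leq\int|f|^2+C\epsilon\lambda\int m^2 .
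  \]
  On the other hand $2\langle z,w\rangle=V|w|^2$, so by the divergence
  theorem and \eqref{eq:xi},
  \[
    \int\frac{|\xi|^2}{x}\langle z,w\rangle
    =-\frac12\int\dive\Big(\frac{|\xi|^2}{x}V\Big)|w|^2
    \geq\Big(\frac12-C\epsilon\Big)\int m^2 .
  \]
  For $\epsilon$ small we conclude that
  $\frac\lambda4\int m^2\leq\int|f|^2$, which gives \eqref{eq:car}.
\end{proof}

Fix such an $\epsilon$, return to the pair $(F,v)$ of \eqref{eq:sys},
and put $s=|F|+|v|$. Choose a smooth $\psi\colon\mathbb R\to[0,1]$
equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$.
For $\eta>0$, the function
\[
  \chi=\psi(t/\epsilon)\big(1-\psi(x/\eta)\big)
\]
has compact support in $\Omega$. We have $x|d\chi|\leq C$ uniformly in
$\eta$, and $d\chi$ is supported in
$\{t\geq\epsilon/2\}\cup\{x\leq\eta\}$. Apply \eqref{eq:car} to the
entries of $\chi F$ and \eqref{eq:hardy} to $\chi v$. By
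\eqref{eq:sys},
\[
  \sqrt\lambda\,\|\chi s\|_\lambda
  \leq C\|\chi s\|_\lambda+C\|xs\,d\chi\|_\lambda ,
\]
and for large $\lambda$ the first term on the right is absorbed by the
left-hand side. In the last term, the region $\{x\leq\eta\}$
contributes an amount which tends to $0$ with $\eta$, because
$t^{-1}\leq x^{-1}$ and $s=O(x^N)$ for all $N$. The region
$\{t\geq\epsilon/2\}$ contributes at most $C(\epsilon/2)^{-\lambda}$,
because $s/x$ is bounded. Letting $\eta\to0$, we get
\[
  \int_{t<\epsilon/2}\frac{s^2}{x^2}\,\vol
  \leq(\epsilon/2)^{2\lambda}\int_{t<\epsilon/2}
  t^{-2\lambda}\frac{s^2}{x^2}\,\vol\leq\frac C\lambda
\]
for all large $\lambda$. So $s=0$ on $\{t<\epsilon/2\}$. There
$E=\tilde E$, that is, $g$ and $\tg$ have a common orthonormal frame,
and are equal. As $p\in X$ was arbitrary, Theorem \ref{th:1} is
proved.\qed

\section{Infinitesimal and local variants}

For Theorem \ref{th:2}, we first check that $h_x$ is flat, by the usual
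Fefferman--Graham recursion. With $'=\partial_x$ and traces taken for
$g_x$, the tangential and normal parts of the Einstein equation are
\begin{align*}
  xg_x''+(1-n)g_x'-\Tr(g_x')\,g_x
  &=x\big(2\Ric(g_x)+g_x'g_x^{-1}g_x'-\tfrac12\Tr(g_x')\,g_x'\big),\\
  x\Tr(g_x'')-\Tr(g_x')&=\tfrac x2|g_x'|^2 .
\end{align*}
Suppose that the expansion of $h_x$ has a dominant nonzero term
$x^m(\ln x)^kq$. The hypothesis gives $m>n\geq2$. In the linearized
equations, the coefficients of $x^{m-1}(\ln x)^k$ give
$(m-n)q=(\Tr^\gamma q)\gamma$ and $(m-2)\Tr^\gamma q=0$. Thus $q=0$, a
contradiction.

Now build $E,\Gamma,R$ for the metrics $g+\tau\dg$, with a fixed frame
on $\bar B$, and let $u$ and $v$ be the derivatives of $R$ and of
$(E,\Gamma)$ at $\tau=0$. They are flat, as in Section \ref{sec:sys}.
Equations \eqref{eq:E}--\eqref{eq:B1} hold for every $\tau$. Equation
\eqref{eq:B2} acquires a term linear in $\nabla(\Ric+ng)$, whose
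derivative at $\tau=0$ is zero. Differentiating in $\tau$, instead of
subtracting, therefore yields \eqref{eq:sys} again. By Section
\ref{sec:car}, $v=0$ near $p$, and hence $\dg=0$ near $p$. This proves
Theorem \ref{th:2}.

Both proofs took place in an arbitrarily small neighbourhood of one
boundary point, so Theorem \ref{th:3} is proved as well.\qed

\section{Proof of Theorem \ref{th:4}}

Write $g=dx^2+g_x$ and $\tg=dx^2+\tg_x$ in their respective geodesic
coordinates. If $\Lambda$ is the Einstein constant, then
\[
  g_x''=2\Ric(g_x)-2\Lambda g_x+g_x'g_x^{-1}g_x'
  -\tfrac12\Tr(g_x')\,g_x' ,
\]
so the two fundamental forms determine the Taylor series of $g_x$ at
$x=0$, and $g_x-\tg_x$ is flat. Repeat Section \ref{sec:sys} with
$\bg=g$ and $e_a=E_a$. In \eqref{eq:E} and \eqref{eq:G} the operator
$x\partial_x$ becomes $\partial_x$ and the term $-E_i$ disappears,
while \eqref{eq:B1} and \eqref{eq:B2} are unchanged. All the functions
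involved are smooth up to $x=0$, so we obtain \eqref{eq:sys}, even
without the factor $x$. Section \ref{sec:car} then gives $g=\tg$ near
each point of the given subset.\qed

\begin{rem}[Harmonic curvature]
  Once $g_x-\tg_x$ is known to be flat, the Einstein equation is used
  only through \eqref{eq:B2}. The argument thus applies to any two
  metrics with divergence-free curvature which have the form and the
  regularity of Section \ref{sec:sys} and agree to infinite order at
  the boundary. At finite distance this is a result of
  \cite{JinWan26}.
\end{rem}

\end{document}
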